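\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath, enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[A short proof of sharp isoperimetric inequalities]{A short proof of the sharp isoperimetric inequalities for infinite plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1/p+1/q\leq 1/2$. Oh proved that the isoperimetric constants of an infinite tessellation of the plane are at least those of the $(p,q)$-regular tessellation when its vertex and face degrees are at least $p$ and $q$, and at most those constants when its degrees are at most $p$ and $q$. This settled a conjecture of Lawrencenko, Plummer, and Zha and a question of Lyons and Peres. We give a short proof of both statements in full. In each case one application of Euler's formula, taken from the work of H\"aggstr\"om, Jonasson, and Lyons on regular graphs, gives an inequality between a constant of the graph and the same constant of its dual. The sharp bound is then read off from the smaller, or the larger, of the two normalized constants.
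\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the effect of bounds for vertex and face degrees on the isoperimetric constants of an infinite plane graph. We reprove the two main theorems of Oh \cite{Oh20}, which answer \cite[Question~6.21]{LP16} and \cite[Conjecture~1.1]{LPZ}. Our only tools are Euler's formula and planar duality.

The model for these theorems is Riemannian. Among complete simply connected surfaces of curvature at most $k<0$, the plane of constant curvature $k$ has the smallest Cheeger constant. For plane graphs, large degrees play the part of negative curvature. The spaces of constant curvature are the \emph{$(p,q)$-regular graphs}, the tessellations in which all vertices have degree $p$ and all faces have degree $q$.

Let $G=(V,E,F)$ be an infinite plane graph. For a finite subgraph $S$, write $\partial S$ for the set of edges having exactly one end in $V(S)$, and $|bS|$ for the length of the boundary walk of $S$ (see Section~\ref{prelim}). In the notation of \cite{Oh20}, the four \emph{isoperimetric constants} of $G$ are
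\begin{equation}\label{E:const}
\begin{aligned}
& \imath (G) = \inf_S \frac{|\partial S|}{|V(S)|}, \qquad && \imath^{*} (G) = \inf_S \frac{|bS|}{|F(S)|}, \\
& \imath_\sigma (G) = \inf_S \frac{|\partial S|}{\sum_{v \in V(S)} \deg v}, \qquad && \imath_\sigma^{*} (G) = \inf_S \frac{|bS|}{\sum_{f \in F(S)} \deg f},
\end{aligned}
\end{equation}
where $S$ runs over the finite subgraphs for which the denominator is nonzero. Put
\[
\Phi(p,q)=(p-2)\sqrt{1-\frac{4}{(p-2)(q-2)}}.
\]
The regular case is due to H\"aggstr\"om, Jonasson, and Lyons \cite{HJL} and, independently, to Higuchi and Shirai \cite{HS}.

\begin{theorem}[\cite{HJL, HS}]\label{T:reg}
If $G$ is $(p,q)$-regular and $1/p+1/q\leq 1/2$, then
\[
\imath(G)=p\cdot\imath_\sigma(G)=\Phi(p,q) \quad\text{and}\quad \imath^*(G)=q\cdot\imath^*_\sigma(G)=\Phi(q,p).
\]
\end{theorem}

For graphs that are not regular, the early estimates were not sharp. For triangulations of minimum degree at least $p\geq 7$, Dodziuk \cite{Doz} obtained $\imath^*(G)\geq 1/26$ and Mohar \cite{Moh92} obtained $\imath^*(G)\geq (p-6)/(p-4)$. Lawrencenko, Plummer, and Zha \cite{LPZ} improved the latter bound and conjectured that the best one is $\Phi(3,p)$. Estimates for general face degrees appear in \cite{KP11, Moh02}. Lyons and Peres then asked for a comparison in both directions.

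\begin{question}[{\cite[Question~6.21]{LP16}}]\label{Q}
Let the vertex degrees of a plane graph $G$ lie in $[p_1,p_2]$ and its face degrees in $[q_1,q_2]$, where $1/p_i+1/q_i\leq 1/2$ for $i=1,2$. Must $\imath(G)$ lie between $\Phi(p_1,q_1)$ and $\Phi(p_2,q_2)$?
\end{question}

The answer is affirmative, by the two theorems that we are going to prove. In both of them, $p$ and $q$ are natural numbers with $1/p+1/q\leq 1/2$.

\begin{theorem}[Oh \cite{Oh20}]\label{T1}
Let $G$ be a plane graph with $p\leq \deg v<\infty$ for every vertex $v$ and $q\leq \deg f<\infty$ for every face $f$. Then
\[
\begin{aligned}
\imath (G) & \geq \Phi (p, q), \quad & \imath^{*} (G) & \geq \Phi (q, p), \\
\imath_\sigma (G) & \geq \Phi (p, q)/p, \quad & \imath_\sigma^{*} (G) & \geq \Phi (q, p)/q.
\end{aligned}
\]
\end{theorem}

\begin{theorem}[Oh \cite{Oh20}]\label{T2}
Let $G$ be an infinite tessellation of the plane with $\deg v\leq p$ for every vertex $v$ and $\deg f\leq q$ for every face $f$. Then
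\[
\begin{aligned}
\imath (G) & \leq \Phi (p, q), \quad & \imath^{*} (G) & \leq \Phi (q, p), \\
\imath_\sigma (G) & \leq \Phi (p, q)/p, \quad & \imath_\sigma^{*} (G) & \leq \Phi (q, p)/q.
\end{aligned}
\]
\end{theorem}

The proof in \cite{Oh20} is the only earlier one known to us. It develops three combinatorial Gauss--Bonnet formulae with boundary terms, cuts a subgraph into layers, and compares the sizes of the layers with the solution of a linear recurrence. Layers are also used by Haslegrave and Panagiotis \cite{HP}, who found sharp lower bounds for the vertex boundary when $q=3$ or $q=4$. The proof below needs no curvature, layers, recurrence, or induction, and the Euclidean case $1/p+1/q=1/2$ requires no separate treatment.

The work closest to ours is \cite{HJL}. Theorem~4.4 there is an identity between a constant of a regular graph and a constant of its regular dual, and it is proved by two applications of Euler's formula. These two counts, which we prove again in Lemma~\ref{L}, belong to H\"aggstr\"om, Jonasson, and Lyons, as does the use of large connected sets in Section~\ref{ProofT2}. We add two observations. First, if sets are measured by their degree sums, then one count needs only lower bounds for the degrees and the other needs only upper bounds. Second, the identity itself is not needed, because either half of it, applied to both $G$ and its dual, already forces the sharp bound. Theorem~\ref{T:reg} is not used, and it follows as a special case.

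Section~\ref{prelim} fixes the notation, and Section~\ref{S:Lemma} contains the two counts. Theorems~\ref{T1} and \ref{T2} are deduced in Sections~\ref{ProofT1} and \ref{ProofT2}. Section~\ref{S:last} is a supplement, in which we recover the extension to faces of infinite degree that is also given in \cite{Oh20}.

\section{Preliminaries}\label{prelim}
As in \cite{Oh20}, plane graphs are embedded \emph{locally finitely}: a compact subset of $\mathbb{R}^2$ meets only finitely many vertices and edges. The \emph{faces} of $G$ are the components of $\mathbb{R}^2\setminus G$, regarded here as open sets. Each edge has two \emph{ends}, which are vertices, and two \emph{sides}, which are faces. The \emph{degree} of a vertex or a face is the number of times it occurs as an end or a side.

Until Section~\ref{S:last}, the graph $G$ is infinite and connected, and its faces are bounded (equivalently, of finite degree). Infinite tessellations have these properties, and we use no others. The dual graph $G^*$ is then a graph of the same kind, with vertex set $F$ and face set $V$, and we identify its edges with those of $G$. Note that a finite graph cannot satisfy the hypothesis of Theorem~\ref{T1}, since it would have $|V|+|F|\leq |E|$. We shall see in Section~\ref{S:last} that this theorem does not depend on connectedness either.

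Let $X$ be a finite set of vertices of $G$, or a finite set of faces, which we view as vertices of $G^*$. We call $X$ \emph{connected} if the induced graph $G[X]$, respectively $G^*[X]$, is connected. Let $\partial X$ be the set of edges with exactly one end in $X$. Let $e^-(X)$ be the number of edges with both ends in $X$, and $e^+(X)$ the number with at least one end in $X$. With $\sigma(X)=\sum_{u\in X}\deg u$, counting ends gives
\begin{equation}\label{E:count}
2e^-(X)=\sigma(X)-|\partial X|, \qquad 2e^+(X)=\sigma(X)+|\partial X|.
\end{equation}
For nonempty $X$ we put $r(X)=|\partial X|/\sigma(X)\in[0,1]$.

A \emph{subgraph} $S$ in \eqref{E:const} consists of sets $V(S)\subset V$, $E(S)\subset E$, and $F(S)\subset F$ such that $S$ contains the edges of its faces and the ends of its edges. Its \emph{boundary walk} $bS$ passes along an edge of $S$ once for each side of that edge which is not in $F(S)$. Thus $|bS|\geq|\partial F(S)|$, with equality when every edge of $S$ lies on a face of $S$. Consequently
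\begin{equation}\label{E:sets}
\begin{aligned}
&\imath(G)=\inf_A\frac{|\partial A|}{|A|}, \qquad && \imath^*(G)=\inf_B\frac{|\partial B|}{|B|},\\
&\imath_\sigma(G)=\inf_A r(A), \qquad && \imath^*_\sigma(G)=\inf_B r(B),
\end{aligned}
\end{equation}
where $A\subset V$ and $B\subset F$ are finite and nonempty. In particular, passing to $G^*$ exchanges the starred and the unstarred constants.

We use Euler's formula in the following form. In a finite plane graph, the number of vertices, minus the number of edges, plus the number of bounded faces, equals the number of components.

Finally, the condition $1/p+1/q\leq 1/2$ gives $p,q>2$ and $(p-2)(q-2)\geq 4$. We may therefore define $s\in[0,1)$ by
\[
(p-2)(q-2)(1-s^2)=4,
\]
so that $\Phi(p,q)=(p-2)s$ and $\Phi(q,p)=(q-2)s$. With two numbers $h,h^*\in[0,1]$ we associate
\begin{equation}\label{E:abxy}
a=p(1-h),\qquad b=q(1+h^*),\qquad x=\frac{ph}{p-2},\qquad y=\frac{qh^*}{q-2}.
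\end{equation}
Since $a-2=(p-2)(1-x)$ and $b-2=(q-2)(1+y)$, we have
\begin{equation}\label{E:id}
ab-2a-2b=(p-2)(q-2)\bigl[(1-x)(1+y)-(1-s^2)\bigr].
\end{equation}

\section{A lemma}\label{S:Lemma}
Part (a) of the lemma goes from a set of vertices to the faces that it encloses. Part (b) goes from a set of faces to the vertices on them.

\begin{lemma}[{cf.\ \cite[proof of Theorem~4.4]{HJL}}]\label{L}
\leavevmode
\begin{enumerate}[\rm (a)]
\item For every finite nonempty $A_0\subset V$ there are finite sets $A\subset V$ and $B\subset F$, the latter possibly empty, such that $A\supset A_0$, $r(A)\leq r(A_0)$, and
\[
e^+(B)\leq e^-(A)\leq |A|+|B|.
\]
\item For every finite nonempty connected $B\subset F$ there is a finite nonempty connected $A\subset V$ such that
\[
|A|+|B|-1\leq e^+(B)\leq e^-(A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be the unbounded face of $G[A_0]$, and let $K=\mathbb{R}^2\setminus U$. Take for $A$ and $B$ the sets of vertices and faces of $G$ that are contained in $K$. They are finite because $K$ is compact.

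Every face of $G$ lies entirely in $U$ or entirely in $K$. The same holds for an edge outside $G[A_0]$, apart from a possible end in $A_0$. So an edge with an end in $A\setminus A_0$ lies in $K$, and an edge with an end outside $A$ has its interior in $U$. The first fact gives $\partial A\subset\partial A_0$, hence $r(A)\leq r(A_0)$. The two facts together give $G\cap K=G[A]$.

The faces of $G[A]$ are therefore $U$ and the members of $B$, and Euler's formula yields $e^-(A)\leq |A|+|B|$. The edges of a face in $B$ lie in the closed set $K$, hence in $G[A]$. Thus $e^+(B)\leq e^-(A)$.

(b) Let $H$ be the union of the boundaries of the faces in $B$, and let $A$ be its vertex set. Then $H$ has $e^+(B)$ edges and is contained in $G[A]$, so $e^+(B)\leq e^-(A)$. The boundary of each face is connected, and adjacent faces share an edge. Hence $H$ is connected, and so is $A$. Each member of $B$ is a bounded face of $H$, so Euler's formula yields $|A|-e^+(B)+|B|\leq 1$.
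\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{ProofT1}
Define $a,b,x,y$ by \eqref{E:abxy} with $h=\imath_\sigma(G)$ and $h^*=\imath_\sigma^*(G)$. Given a finite nonempty $A_0\subset V$, put $a_0=p(1-r(A_0))\geq 0$, and take $A$ and $B$ from Lemma~\ref{L}(a). The degree bounds give $p|A|\leq\sigma(A)$ and $q|B|\leq\sigma(B)$. We also have $|\partial A|\leq r(A_0)\sigma(A)$ and $|\partial B|\geq h^*\sigma(B)$. So by \eqref{E:count} and the lemma,
\begin{align*}
a_0|A| &\leq \sigma(A)-|\partial A|=2e^-(A)\leq 2(|A|+|B|),\\
b\,|B| &\leq \sigma(B)+|\partial B|=2e^+(B)\leq 2(|A|+|B|).
\end{align*}
Multiply the first line by $b$ and the second by $a_0$, add, and divide by $|A|+|B|$. The result is $a_0b\leq 2a_0+2b$. Letting $r(A_0)$ tend to $h$, we get $ab\leq 2a+2b$. By \eqref{E:id}, this is the first of the inequalities
\begin{equation}\label{E:lower}
(1-x)(1+y)\leq 1-s^2, \qquad (1-y)(1+x)\leq 1-s^2.
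\end{equation}
The second is the same statement for $G^*$, with $p$ and $q$ exchanged.

Let $t=\min\{x,y\}\geq 0$. If $t<s$, then one of the left sides in \eqref{E:lower} is at least $(1-t)(1+t)>1-s^2$, which is impossible. Hence $x,y\geq s$; that is,
\[
\imath_\sigma(G)\geq\Phi(p,q)/p \quad\text{and}\quad \imath^*_\sigma(G)\geq\Phi(q,p)/q.
\]
By \eqref{E:sets} and the degree bounds, $\imath(G)\geq p\cdot\imath_\sigma(G)$ and $\imath^*(G)\geq q\cdot\imath^*_\sigma(G)$. This gives the other two inequalities. \qed

\section{Proof of Theorem~\ref{T2}}\label{ProofT2}
To make the term $-1$ in Lemma~\ref{L}(b) negligible, we work with large sets. This time define $a,b,x,y$ by \eqref{E:abxy} with
\[
h=\liminf_{|A|\to\infty} r(A), \qquad h^*=\liminf_{|B|\to\infty} r(B),
\]
where $A\subset V$ and $B\subset F$ run over finite \emph{connected} sets. Such sets exist in every size, because $G$ and $G^*$ are infinite and connected. Clearly $\imath_\sigma(G)\leq h$ and $\imath_\sigma^*(G)\leq h^*$.

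Choose connected sets $B_n\subset F$ with $|B_n|\to\infty$ and $r(B_n)\to h^*$, and let $A_n$ be given by Lemma~\ref{L}(b). Put
\[
m_n=e^+(B_n),\qquad a_n=p(1-r(A_n)),\qquad b_n=q(1+r(B_n)).
\]
Then $m_n\to\infty$ and $b_n\to b$. The degree bounds now give $p|A_n|\geq\sigma(A_n)$ and $q|B_n|\geq\sigma(B_n)$. So by \eqref{E:count} and the lemma,
\begin{align*}
a_n|A_n| &\geq \sigma(A_n)-|\partial A_n|=2e^-(A_n)\geq 2m_n,\\
b_n|B_n| &\geq \sigma(B_n)+|\partial B_n|=2e^+(B_n)= 2m_n.
\end{align*}
The first line shows that $a_n>0$ and $|A_n|\geq 2m_n/p\to\infty$. As the sets $A_n$ are connected, it follows that $\limsup a_n\leq a$. Moreover,
\[
\frac{2}{a_n}+\frac{2}{b_n}\leq\frac{|A_n|+|B_n|}{m_n}\leq 1+\frac{1}{m_n}.
\]
In the limit we find that $a>0$ and $2/a+2/b\leq 1$, or $ab\geq 2a+2b$. By \eqref{E:id}, and by the same argument for $G^*$,
\begin{equation}\label{E:upper}
(1-x)(1+y)\geq 1-s^2, \qquad (1-y)(1+x)\geq 1-s^2.
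\end{equation}

Let $t=\max\{x,y\}$. Since $1-s^2>0$, \eqref{E:upper} forces $t<1$. One of the left sides in \eqref{E:upper} is then at most $(1-t)(1+t)$, so $t\leq s$. Hence
\[
\imath_\sigma(G)\leq h\leq\Phi(p,q)/p \quad\text{and}\quad \imath^*_\sigma(G)\leq h^*\leq\Phi(q,p)/q.
\]
By \eqref{E:sets} and the degree bounds, $\imath(G)\leq p\cdot\imath_\sigma(G)$ and $\imath^*(G)\leq q\cdot\imath^*_\sigma(G)$. This gives the other two inequalities. \qed

\section{Plane graphs with faces of infinite degree}\label{S:last}
Oh \cite[Section~8]{Oh20} showed that Theorem~\ref{T1} persists for locally tessellating graphs, in which faces may have infinite degree. Our argument covers this case as well. Let $G$ be any infinite, locally finitely embedded plane graph, connected or not, with $\deg v\geq p$ for every vertex and $q\leq\deg f\leq\infty$ for every face. The faces of a finite subgraph are bounded, so $B$ in \eqref{E:sets} now runs over finite nonempty sets of bounded faces.

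If there is no bounded face, the statements about $\imath^*$ and $\imath_\sigma^*$ are vacuous. In this case $G$ is a forest, and the other two statements follow from
\[
|\partial A|\geq\sigma(A)-2|A|\geq(1-2/p)\,\sigma(A).
\]
Otherwise, Lemma~\ref{L}(a) and its proof are unchanged, and they give the first inequality in \eqref{E:lower}. For the second we can no longer appeal to symmetry, since $G^*$ may have vertices of infinite degree. We check the dual form of Lemma~\ref{L}(a) directly instead.

\begin{lemma}\label{L2}
For every finite nonempty set $B_0$ of bounded faces, there are a finite set $B\supset B_0$ of bounded faces and a finite set $A\subset V$ such that $r(B)\leq r(B_0)$ and $e^+(A)\leq e^-(B)\leq |A|+|B|$.
\end{lemma}

\begin{proof}
Draw the part of $G^*$ spanned by the bounded faces in the usual way, each dual edge crossing its own edge of $G$ once. Let $U$ be the unbounded face of $G^*[B_0]$, and let $K=\mathbb{R}^2\setminus U$. Let $A$ be the set of vertices of $G$ in $K$, and let $B$ consist of $B_0$ and the faces of $G$ contained in $K$. Since $K$ is compact, both sets are finite and the faces in $B$ are bounded.

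The closure of a face $f\notin B_0$ is connected and misses $G^*[B_0]$. So it lies in $K$ if $f\in B$, and in $U$ if $f\notin B$. Hence no edge separates a face in $B\setminus B_0$ from a face outside $B$, which gives $\partial B\subset\partial B_0$ and $r(B)\leq r(B_0)$. For the same reason every face at a vertex of $A$ belongs to $B$, which gives $e^+(A)\leq e^-(B)$.

An edge of $G^*[B]$ that is not in $G^*[B_0]$ starts in a bounded face of $G^*[B_0]$ and does not cross that graph. Thus $G^*[B]$ misses $U$, and its bounded faces lie in $K$. Each of them contains a vertex of $G$, namely an end of any edge of $G$ that crosses its boundary. So there are at most $|A|$ of them, and Euler's formula yields $e^-(B)\leq|A|+|B|$.
\end{proof}

With Lemma~\ref{L2} in place of Lemma~\ref{L}(a), the computation in Section~\ref{ProofT1} gives the second inequality in \eqref{E:lower}. All four conclusions of Theorem~\ref{T1} follow as before.

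Lastly, the bounds for $\imath(G)$ and $\imath_\sigma(G)$ in Theorem~\ref{T2} also hold for $q=\infty$, with $\Phi(p,\infty)=p-2$. Let $G$ be infinite and connected, with vertex degrees at most $p$. A finite connected set $A\subset V$ spans at least $|A|-1$ edges, so \eqref{E:count} gives $|\partial A|\leq(1-2/p)\,\sigma(A)+2$. Letting $|A|\to\infty$, we obtain $\imath_\sigma(G)\leq (p-2)/p$, and hence $\imath(G)\leq p-2$.

\end{document}
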